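\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Rem}{\mathscr{R}}
\newcommand{\Ann}{\mathscr{A}}
\newcommand{\Zer}{\mathscr{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Av}{Av}

\title[Outlying zeros of a perturbed Gaussian permanent]{Outlying zeros of a Gaussian permanent\\ under a rank-one perturbation}
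\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the largest zeros of $\mu\mapsto\per(W+\mu\one\one^*)$, where $W$ is an $N\times N$ matrix of independent standard complex Gaussians. They have modulus $(1+o(1))\sqrt{(\log N)/N}$, each is attached to one row or column with an unusually large sum, and their statistics are Poisson. This gives the sharp threshold for the Taylor approximation of a Gaussian permanent with small mean. The earlier zero-free bound was $N^{-1/3}$, up to logarithmic factors.
\end{abstract}

\maketitle

\section*{Introduction}

Much is known about the effect of a rank-one perturbation on the characteristic polynomial of a random matrix, see for instance \cite{Tao}. For the permanent, the corresponding question comes from computational complexity. Two extreme cases have received particular attention:
\begin{enumerate}[label=(\roman*)]
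\item Matrices whose entries are all close to $1$, for which Barvinok \cite{Barvinok} approximates the permanent by a Taylor expansion of its logarithm around the all-ones matrix $\one\one^*$;
\item Matrices $W$ of independent standard complex Gaussians, for which approximation is conjectured to be hard. This conjecture underlies the work of Aaronson and Arkhipov on boson sampling \cite{AA}.
\end{enumerate}
They are connected by
\begin{enumerate}
\item[(iii)] The rank-one perturbations $W+\mu\one\one^*$, with a mean $\mu$ that may vanish as $N\to\infty$.
\end{enumerate}
For this model, Barvinok's series converges when $|\mu|$ exceeds the largest modulus of a zero of
\begin{equation}\label{model_mu}
\mu\longmapsto\per(W+\mu\one\one^*),
\end{equation}
and diverges when $|\mu|$ is smaller. Eldar and Mehraban \cite{EM} bounded the number of large zeros by Jensen's formula. By going around these zeros, they obtained an algorithm for $\mu$ an inverse power of $\log\log N$. Ji, Jin and Lu \cite{JJL} reached an inverse power of $\log N$. Recently, Koehler and Leung \cite{KL} proved that all zeros are at most $N^{-1/3}$ in modulus, up to logarithmic factors, and that most of them are of order $N^{-1/2}$. These are the best results known to us, and they leave the size of the largest zero open between these two powers of $N$. Here we determine this size, together with its limiting fluctuations.

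Our approach comes from the work of Dubach and Reker \cite{DR} on rank-one multiplicative perturbations of unitary matrices, which builds on \cite{DE}. They describe the spectrum by one scalar function, bound the difference between this function and its random affine part, and isolate the outlier by Rouch\'e's theorem. We apply this scheme to each row and column of the permanent that can create an outlier.

\subsection*{Notations and conventions.}
A sequence of events holds \emph{with high probability (w.h.p.)} if its probability tends to $1$. A quantity is \emph{negligible} if it is $O(N^{-K})$ for every $K$, and an event holds \emph{with overwhelming probability (w.o.p.)} if its complement has negligible probability. The letters $c,C$ denote positive absolute constants, and $N$ is always large enough. We use the scales
\begin{equation}\label{scales}
\ell:=\sqrt{\log N},\qquad w:=\log\log N,\qquad r_k:=\ell-kw,\qquad Q:=\re^{11\ell w},\qquad \rho:=\ell^{-4/3}.
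\end{equation}
Thus $Q=N^{o(1)}$, while $Q$ exceeds every power of $\ell$. We write $\langle f\rangle_r$ for the mean of $f$ on the circle $|t|=r$, and $\log^{\pm}=\max(\pm\log,0)$. A standard complex Gaussian has density $\pi^{-1}\re^{-|z|^2}$.

\subsection*{The model and the main results}
Let $X=W/\sqrt N$ and $v=\one/\sqrt N$, and set
\begin{equation}\label{def_G}
G(t):=X+tvv^*,\qquad \Pi(t):=\frac{N^N}{N!\,t^N}\per G(t)=\prod_{k=1}^N\Big(1-\frac{t_k}{t}\Big).
\end{equation}
With $\mu=t/\sqrt N$, the polynomial \eqref{model_mu} equals $N!\,\mu^N\Pi(t)$, so its zeros are the $t_k/\sqrt N$.

Let $I$ be the set of the $N$ rows and the $N$ columns, with an arbitrary total order. We call its elements \emph{vertices}, and the rows and the columns its two \emph{sides}. We write $i\sim j$ if $i,j$ are on opposite sides, and then denote their common entry by $X_{ij}=X_{ji}$. For $S\subset I$, the matching polynomial is
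\[
Z_S(t):=\sum_{M}t^{-|M|}\prod_{\{i,j\}\in M}X_{ij},\qquad Z:=Z_I,
\]
where $M$ runs over all collections of disjoint pairs $i\sim j$ in $S$, including the empty one. We abbreviate $S\setminus\{i\}$ and $S\cup\{i\}$ to $S-i$ and $S+i$. Define
\begin{equation}\label{def_om}
\om_i:=\sum_{j\sim i}X_{ij},\qquad \chi_i:=\sum_{j\sim i}\ \sum_{k\sim j,\,k\neq i}X_{ij}X_{jk},\qquad J:=\{i\in I:|\om_i|>r_5\}.
\end{equation}
The vertices of $J$ are called \emph{heavy}. For $i\in J$, let $I_i:=(I\setminus J)\cup\{j\in J:j<i\}$ and
\begin{equation}\label{def_W}
\W_i(t):=\frac{Z_{I_i+i}(t)}{Z_{I_i}(t)},\qquad
\Rem_i(t):=\W_i(t)-\Big(1+\frac{\om_i}{t}-\frac{\chi_i}{t^2}\Big),\qquad
\tau_i:=-\om_i-\frac{\chi_i}{\om_i}.
\end{equation}

The complex-analytic part of the proof uses only the following three properties. All of them are proved for the Gaussian matrix in Theorem \ref{thm_assumptions}, so the main results are unconditional.

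\begin{assumption}[Size]\label{ass_size}
W.h.p., $|J|\le Q/\ell^2$, every $i\in J$ satisfies $|\om_i|\le2\ell$ and $|\chi_i|\le\ell^{3/5}$, and
\begin{equation}\label{size_Z}
\langle\log^-|Z|\rangle_{r_2}\le\ell\sqrt N,\qquad |Z(t)|\le N^2(1+|t|^{-2})^{N/2}\quad\text{for all }t\ne0 .
\end{equation}
\end{assumption}

\begin{assumption}[Regularity without the heavy vertices]\label{ass_core}
W.h.p., $Z_{I\setminus J}$ has no zero with $|t|\ge r_3$.
\end{assumption}

\begin{assumption}[Regularity for the remainders]\label{ass_rem}
W.h.p., $F:=\sum_{i\in J}\log^+(\ell^{12/5}|\Rem_i|)$ satisfies
\[
\langle F\rangle_{r_3}\le1,\qquad\int_{r_3\le|t|\le3\ell}F(t)\,\dd^2t\le Q^{-7}.
\]
\end{assumption}

Our main result describes the zeros near the critical radius
\[
r(x):=\sqrt{\log(2N)+1+x},\qquad x\in\R .
\]

\begin{theorem}\label{thm_main}
Let $W$ have independent standard complex Gaussian entries, and fix $x\in\R$.
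\begin{itemize}
\item W.h.p., the zeros with $|t_k|>r(x)$ are simple and in bijection with the heavy vertices such that $|\tau_i|>r(x)$. The zero attached to $i$ is within $(\log N)^{-2/3}$ of $\tau_i$.
\item The points $\big(|t_k|^2-\log(2N)-1,\ \arg t_k\big)$ that lie in $(x,\infty)\times\R/2\pi\mathbb Z$ converge in law to a Poisson process with intensity $\nu:=\re^{-y}\dd y\,\frac{\dd\theta}{2\pi}$. In particular,
\[
\PP\Big(\max_k|t_k|^2\le\log(2N)+1+x\Big)\xrightarrow[N\to\infty]{}\exp(-\re^{-x}).
\]
\end{itemize}
\end{theorem}

Combined with Barvinok's algorithm, this has the following consequence.

\begin{theorem}\label{thm_algo}
Fix $\eta\in(0,1)$ and $K\ge1$. W.h.p., the following holds for all $\mu\neq0$ and $\varepsilon\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item If $|\mu|\ge(1+\eta)\sqrt{(\log N)/N}$, truncating the Taylor series in $1/\mu$ computes
\[
\log\frac{\per(W+\mu\one\one^*)}{N!\,\mu^N}
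\]
within $\varepsilon$, in $N^{O_\eta(\log(N/\varepsilon))}$ arithmetic operations. If $|\mu|\ge N^{-\frac12+\eta}$ and $\varepsilon\ge N^{-K}$, then $N^{O(K/\eta)}$ operations suffice.
\item If $|\mu|\le(1-\eta)\sqrt{(\log N)/N}$, this series diverges.
\end{enumerate}
\end{theorem}

\subsection*{Outline of the method: Rouch\'e's theorem, one vertex at a time.}
In \cite{DR}, the reduction to a scalar function rests on Sylvester's identity, which has no counterpart for permanents. We replace it by two facts:
\begin{enumerate}[label=(\roman*)]
\item $\Pi(t)$ is the average of $Z$ at a random time close to $t$;
\item $Z$ factors as
\begin{equation}\label{factorization}
Z=Z_{I\setminus J}\prod_{i\in J}\W_i .
\end{equation}
\end{enumerate}
The first is a classical identity for rook polynomials (see \cite{Godsil}). It plays a role similar to the Poissonization in \cite{DR}. In the second, $\W_i$ takes the place of the weighted resolvent of \cite{DR}, and is compared with $1-\tau_i/t$, which is affine in $1/t$.

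The main difficulty is to bound the remainder. It has infinite variance, so the moment estimates of \cite{DR} are unavailable. We show instead that a truncated moment contracts under the recursion of Heilmann and Lieb \cite{HL}. At the critical radius, the contraction factor is $4/\re^2<1$. The a priori bound used in this step is in the spirit of the fractional moment method \cite{AM}. Treating atypical vertices separately is a familiar idea for the extreme eigenvalues of sparse graphs, see \cite{ADK}.

\subsection*{Organization of the paper.}
Section \ref{sec_zeros} locates the zeros under Assumptions \ref{ass_size}--\ref{ass_rem}, by deterministic arguments. Section \ref{sec_gauss} proves the assumptions for Gaussian matrices, finds the law of the points $\tau_i$, and deduces Theorems \ref{thm_main} and \ref{thm_algo}. The Appendix comments on the scope of the argument.

\section{Study of the zeros}\label{sec_zeros}

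\subsection{Algebraic properties of the model.}
\begin{lemma}\label{lem_identities}
For $S\subset I$, $i\notin S$ and $t\ne0$,
\begin{align}
Z_{S+i}&=Z_S+\frac1t\sum_{j\in S,\,j\sim i}X_{ij}Z_{S-j},\label{HL}\\
-tZ_S'&=\sum_{\text{rows }j\in S}(Z_S-Z_{S-j}),\label{Euler}\\
\Pi(t)&=\frac{N^{N+1}}{N!}\int_0^\infty(u\re^{-u})^NZ(ut)\,\dd u.\label{Laplace}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{HL}, sort the matchings by the partner of $i$, if there is one. Both sides of \eqref{Euler} count each matching $M$ with multiplicity $|M|$. For \eqref{Laplace}, write $Z=\sum_km_kt^{-k}$. The entries of $tvv^*$ equal $t/N$, and a matching of size $k$ extends to a perfect matching in $(N-k)!$ ways. Hence
\begin{equation}\label{expansion}
\per G(t)=\sum_{k=0}^N(N-k)!\,(t/N)^{N-k}m_k ,
\end{equation}
and we substitute $(N-k)!=N^{N-k+1}\int_0^\infty u^{N-k}\re^{-Nu}\dd u$.
\end{proof}

The functions $\Pi$ and $Z_S$ are holomorphic on the Riemann sphere minus the origin, and equal $1$ at infinity. Jensen's formula in the variable $1/t$ therefore reads
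\begin{equation}\label{Jensen}
\sum_{Z_S(\zeta)=0}\log^+\frac{|\zeta|}{r}=\langle\log|Z_S|\rangle_r .
\end{equation}

\subsection{Location of the outliers under the regularity assumptions.}
In this subsection we work on the event where the conclusions of Assumptions \ref{ass_size}--\ref{ass_rem} hold. We use Rouch\'e's theorem in the following form: if $f,g$ are continuous on a circle and $|f-g|<|g|$ there, then $f$ and $g$ have the same winding number along that circle.

Consider the chain of sets formed by $I\setminus J$ and the $I_i+i$, $i\in J$. It contains every $I_i$, and ends with $I$. Let $\Zer$ be the set of all zeros of modulus at least $r_2$ of the functions $Z_S$, for $S$ in this chain. Define
\[
\Ann:=\{r_1\le|t|\le2\ell\},\qquad\Ann':=\{t\in\Ann:\operatorname{dist}(t,\Zer)>Q^{-3}\}.
\]

\begin{lemma}\label{lem_few}
For $S$ in the chain, $\langle\log|Z_S|\rangle_{r_2}\le Q$, and $Z_S$ has at most $Q$ zeros of modulus at least $r_2$, counted with multiplicity. In particular $|\Zer|\le Q^2$.
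\end{lemma}
\begin{proof}
By Assumption \ref{ass_core} and \eqref{Jensen}, $\langle\log|Z_{I\setminus J}|\rangle_{r_3}=0$. On $|t|=r_3$ we have $|\W_i|\le4+|\Rem_i|$. Thus
\[
\langle\log|Z_S|\rangle_{r_3}\le\sum_{i\in J}\langle\log^+|\W_i|\rangle_{r_3}\le C|J|+\langle F\rangle_{r_3}\le CQ/\ell^2 .
\]
The left side of \eqref{Jensen} decreases with $r$. At $r=r_3$, each zero of modulus at least $r_2$ contributes at least $1/\ell$ to it.
\end{proof}

The next proposition gives the domain on which each factor $\W_i$ satisfies the Rouch\'e inequality.

\begin{proposition}\label{prop_Rouche}
Let $i\in J$ and $g_i(t):=1-\tau_i/t$. If $t\in\Ann'$ and $|t-\tau_i|\ge\rho/2$, then $|\W_i(t)-g_i(t)|<|g_i(t)|$.
\end{proposition}
\begin{proof}
The function $F$ is subharmonic on the disk of radius $Q^{-3}$ around $t$. Assumption \ref{ass_rem} and the mean value inequality give $F(t)\le1/Q$, so $|\Rem_i(t)|\le2\ell^{-12/5}$. Put $q=\chi_i/(t\om_i)$. Then $|q|\le2\ell^{-7/5}$ by Assumption \ref{ass_size}, and
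\[
1+\frac{\om_i}{t}-\frac{\chi_i}{t^2}=g_i(t)(1-q)+q^2 .
\]
Hence $|\W_i-g_i|\le o(1)|g_i|+3\ell^{-12/5}$. On the other hand, $|g_i(t)|\ge\rho/(4\ell)=\frac14\ell^{-7/3}$.
\end{proof}

We now return from $Z$ to the permanent.

\begin{proposition}\label{prop_saddle}
There is a function $\Theta$, holomorphic on $\{|t|>r_2\}$, such that uniformly on $\Ann'$,
\[
\Pi(t)=Z(t)\,\re^{\Theta(t)}(1+o(1)).
\]
\end{proposition}
\begin{proof}
Let $B(t)=\prod(1-\zeta/t)$, the product being over the at most $Q$ zeros of $Z$ with $|\zeta|\ge r_2$. Write $Z=B\re^H$, with $H$ holomorphic on $\{|t|\ge r_2\}\cup\{\infty\}$ and $H(\infty)=0$. Note that $|\log|=\log+2\log^-$, and that $\langle\log^-|1-\zeta/t|\rangle_{r_2}\le C$ for every $\zeta$. By Lemma \ref{lem_few} and \eqref{size_Z},
\[
\langle|\Re H|\rangle_{r_2}\le\big\langle\big|\log|Z|\big|\big\rangle_{r_2}+\big\langle\big|\log|B|\big|\big\rangle_{r_2}\le2\ell\sqrt N+CQ .
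\]
The Schwarz integral formula and Cauchy's estimates give
\begin{equation}\label{H_bound}
|H|+|H'|+|H''|\le C\ell^2\sqrt N\qquad\text{for }|t|\ge r_2+1 .
\end{equation}
Set $\kappa=tH'(t)$ and $\Theta=\kappa^2/(2N)$. For $t\in\Ann'$ we have $\kappa=O(\ell^3\sqrt N)$ and $\Theta=O(\ell^6)$. We also have $|B(t)|\ge(2\ell Q^3)^{-Q}$, so that $|Z(t)|\ge\exp(-N^{1/2+o(1)})$.

By \eqref{Laplace} and Stirling's formula, with $u=1+s$,
\begin{equation}\label{saddle}
\Pi(t)=(1+o(1))\sqrt{\frac N{2\pi}}\int_{-1}^\infty\re^{-N(s-\log(1+s))}Z(t+st)\,\dd s .
\end{equation}
We split the integral into three ranges, and use $s-\log(1+s)\ge\frac14\min(s^2,|s|)$.

\emph{The range $|s|\ge6/\ell$.} By \eqref{size_Z}, the integrand has modulus at most $N^2\re^{N\psi(u)}$, where $\psi(u)=1-u+\frac12\log(u^2+2\ell^{-2})$. For $u\le\frac12$ we have $\re^{\psi(u)}\le\frac12\re^{1/2}+o(1)<0.9$. For $u\ge\frac12$ we have
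\[
\psi(u)\le-\tfrac14\min(s^2,|s|)+4\ell^{-2}\le-\tfrac18\min(s^2,|s|).
\]
This range contributes at most $\re^{-cN/\ell^2}=o(|Z(t)\re^{\Theta}|)$ to \eqref{saddle}.

For complex $s$ with $|s|\le6/\ell$ we have $|st|\le12$, so \eqref{H_bound} applies between $t$ and $t+st$. Moreover, each factor of $B(t+st)/B(t)$ is $1+O(\ell Q^3|s|)$. Therefore
\begin{equation}\label{local}
H(t+st)-H(t)=\kappa s+O(\ell^4\sqrt N|s|^2),\qquad\Big|\frac{B(t+st)}{B(t)}-1\Big|\le\re^{Q^5|s|}-1 .
\end{equation}

\emph{The range $N^{-2/5}\le|s|\le6/\ell$.} By \eqref{local}, the integrand has modulus at most
\[
|Z(t)|\exp\big(-Ns^2/4+N^{1/2+o(1)}|s|\big)\le|Z(t)|\re^{-cN^{1/5}},
\]
and the contribution is again $o(|Z(t)\re^\Theta|)$.

\emph{The range $|s|\le N^{-2/5}$.} For complex $s$ with $|s|\le2N^{-2/5}$, \eqref{local} shows that the integrand equals
\[
Z(t)\,\re^{\Theta}\exp\Big(-\frac N2\Big(s-\frac\kappa N\Big)^2+o(1)\Big).
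\]
Move the segment to the line $\Im s=\Im\kappa/N$. Since $\kappa/N=o(N^{-2/5})$, the two vertical sides contribute at most $|Z(t)\re^\Theta|\re^{-cN^{1/5}}$. On the new segment $s-\kappa/N$ is real, and the Gaussian integral gives the claim.
\end{proof}

For a circle $\Gamma$ that avoids the origin, we call \emph{far side} of $\Gamma$ the component of its complement in the Riemann sphere that does not contain the origin.

\begin{theorem}\label{thm_count}
Under Assumptions \ref{ass_size}--\ref{ass_rem}, the following holds w.h.p. Let $\Gamma$ be any circle of radius at least $\rho$ whose open $\rho$-neighborhood lies in $\Ann$ and contains no $\tau_i$, $i\in J$. Then the far side of $\Gamma$ contains as many zeros of $\Pi$ as points $\tau_i$, counted with multiplicity.
\end{theorem}
\begin{proof}
Among the circles concentric with $\Gamma$, those passing within $Q^{-3}$ of $\Zer$ have radii in a set of measure at most $2/Q<\rho/2$. We can thus find two concentric circles in $\Ann'$, one on each side of $\Gamma$ and both within $\rho/2$ of it. Let $\Gamma'$ be either of them.

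By Proposition \ref{prop_saddle}, $\Pi$ and $Z$ have the same winding number along $\Gamma'$. The far side of $\Gamma'$ lies in $\{|t|\ge r_1\}\cup\{\infty\}$, so $Z_{I\setminus J}$ has winding number zero. By \eqref{factorization} and Proposition \ref{prop_Rouche}, $Z$ has the same winding number as $\prod_{i\in J}g_i$. The argument principle gives the claim for $\Gamma'$. No $\tau_i$ lies between the two circles, so no zero of $\Pi$ does either, and the claim follows for $\Gamma$.
\end{proof}

\section{Particulars of the Gaussian case}\label{sec_gauss}

\subsection{Proof of the regularity assumptions for Gaussian entries}
\begin{theorem}\label{thm_assumptions}
Assumptions \ref{ass_size}, \ref{ass_core} and \ref{ass_rem} hold when $W$ has independent standard complex Gaussian entries.
\end{theorem}

Throughout, $g$ denotes a standard complex Gaussian. We start with an a priori bound that holds whatever the variance.

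\begin{lemma}\label{lem_weak}
For all $\sigma\ge0$ and $s>0$, $\PP(|1+\sigma g|\le s)\le4s^2$. Moreover,
\[
\E|1+\sigma g|^{-3/2}\le C,\qquad\E\log|1+\sigma g|\ge0,\qquad\operatorname{Var}\log|1+\sigma g|\le C .
\]
\end{lemma}
\begin{proof}
We may assume $\sigma>0$ and $s\le\frac12$. On the disk of radius $\frac12$ around $0$, the density of $1+\sigma g$ is at most $(\pi\sigma^2)^{-1}\re^{-1/(4\sigma^2)}\le4/\pi$. This gives the first two bounds, and the last one for $\sigma\le1$. For $\sigma>1$, the variance equals that of $\log|\sigma^{-1}+g|$, which is bounded. The bound on the mean follows from the subharmonicity of $\log|\cdot|$.
\end{proof}

Removing heavy vertices could destroy the independence on which \eqref{HL} relies. To prevent this, we let each subgraph decide from its own entries which of its vertices are removed. For $S\subset I$, let $\F_S$ be the $\sigma$-field generated by the $X_{ij}$ with $i,j\in S$. For $j\in S$, put
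\[
\om_{j,S}:=\sum_{k\in S,\,k\sim j}X_{jk},\qquad\chi_{j,S}:=\sum_{k\in S,\,k\sim j}X_{jk}\,\om_{k,S-j}.
\]
Fix a deterministic set $U\subset I$ of removable vertices, and a point $t$ with $|t|\ge r_4$. Write $z=1/t$, so that $|z|\le(1+o(1))/\ell\le2/\ell$. All estimates below are uniform in $U$ and $t$. Define
\begin{gather*}
S^\circ:=S\setminus\{j\in S\cap U:|\om_{j,S}|>r_5\},\\
R_{j,S}:=\one_{\{j\in S^\circ\}}\frac{Z_{S^\circ-j}}{Z_{S^\circ}},\qquad\xi_{j,S}:=R_{j,S}-1+z\om_{j,S}.
\end{gather*}
These objects are $\F_S$-measurable, and the denominators are almost surely nonzero. By \eqref{HL},
\begin{equation}\label{cavity}
\W_{j,S}:=\frac{Z_{(S-j)^\circ+j}}{Z_{(S-j)^\circ}}=1+z\sum_{k\in S,\,k\sim j}X_{jk}R_{k,S-j}=1+z\om_{j,S}-z^2\chi_{j,S}+\Rem_{j,S},
\end{equation}
where
\begin{equation}\label{def_rem}
\Rem_{j,S}:=z\sum_{k\in S,\,k\sim j}X_{jk}\,\xi_{k,S-j}.
\end{equation}
Given $\F_{S-j}$, the variable $\W_{j,S}$ has the law of $1+\sigma g$ for some $\sigma\ge0$, so Lemma \ref{lem_weak} applies to it.

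We need two auxiliary events. Let $\gamma=N^{-2/5}$ and $d_0=\lceil\ell^4\rceil$, and consider sets $S$ of \emph{depth} $d:=|I\setminus S|\le d_0$. The \emph{stability event} $\Omega_S\in\F_S$ is defined by
\[
|X_{jk}|\le\gamma\ \text{ for all }j\sim k\text{ in }S,\qquad\big||\om_{j,S}|-r_5\big|>(d_0-d)\gamma\ \text{ for all }j\in S .
\]
On this event, deleting one vertex changes each $\om_{k,S}$ by at most $\gamma$. So for $d<d_0$ and $j\in S$,
\begin{equation}\label{stability}
\Omega_S\subset\Omega_{S-j},\qquad\text{and on }\Omega_S:\quad(S-j)^\circ=S^\circ-j,\quad R_{j,S}=\one_{\{j\in S^\circ\}}\W_{j,S}^{-1}.
\end{equation}
For a side $A$, write $\Av$ for $\frac1N\sum_{j\in S\cap A}$. We omit the index $S$ when it is clear. The \emph{typical event} $\T_S\in\F_S$ is that, for both sides,
\begin{equation}\label{typical}
\begin{gathered}
|\Av\om_j|+\big|\Av|\om_j|^2-1\big|+|\Av(\om_j^2+\chi_j)|\le N^{-1/4},\qquad\Av(|\om_j|^4+|\chi_j|^2)\le C,\\
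\Av\one_{\{|\om_j|>\ell/8\}}\le N^{-1/100},\qquad\max_j\,(|\om_j|+|\chi_j|)\le\ell w .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem_typical}
The event $\Omega_I$ holds w.h.p. Each $\T_S$ holds w.o.p., uniformly over $S$ of depth at most $d_0$.
\end{lemma}
\begin{proof}
A union bound gives $\PP(\Omega_I^c)\le N^2\re^{-N^{1/5}}+CNd_0\gamma\ell\re^{-r_5^2}\le N^{-2/5+o(1)}$.

On one side, the $\om_{j,S}$ are i.i.d.\ complex Gaussians whose variance lies in $[1-d_0/N,1]$. The statements about them, including $\Av\om_j^2=O(N^{-1/3})$, follow from high moment bounds for i.i.d.\ sums and from $\PP(|\om_j|>\ell/8)\le N^{-1/64}$. Next,
\[
\chi_j=\sum_{k\in S,\,k\sim j}X_{jk}\om_{k,S}-\sum_{k\in S,\,k\sim j}X_{jk}^2 .
\]
Since $\|X\|\le3$ w.o.p., this bounds $\Av|\chi_j|^2$. It also gives $\Av\chi_j=\frac1N\sum_k\om_{k,S}^2-\frac1N\sum_{j,k}X_{jk}^2$, with $k$ on the opposite side, which is $O(N^{-1/3})$ w.o.p. Finally, given $\F_{S-j}$, $\chi_j$ is a centered Gaussian whose variance is at most $2$ w.o.p.
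\end{proof}

The central estimate concerns the variance of the remainder \eqref{def_rem}. Set
\[
\Delta_{S,A}:=\Av|\xi_{j,S}|^2,\qquad\delta:=w\ell^{-4}.
\]

\begin{proposition}\label{prop_contraction}
For $S$ of depth at most $2$ and either side $A$,
\[
\PP\big(\{\Delta_{S,A}>2\delta\}\cap\Omega_S\big)\le N^{-1+o(1)}.
\]
If $U=I$, this probability is negligible.
\end{proposition}
\begin{proof}
Let $p=\lfloor\ell^2/100\rfloor$ and
\[
\varphi(x):=\int_0^x\min\big((y/\delta)^{p-1},1\big)\dd y,\qquad\Phi:=\min(\varphi,\ell^2).
\]
The function $\varphi$ is increasing, convex and $1$-Lipschitz. For $x,\lambda\ge0$ it satisfies
\begin{equation}\label{phi}
x-\delta\le\varphi(x)\le x,\qquad\varphi(\lambda x)\le(\lambda+\lambda^p)\varphi(x).
\end{equation}
The last bound follows from convexity when $\lambda\le1$, and from $\varphi'(\lambda y)\le\lambda^{p-1}\varphi'(y)$ when $\lambda\ge1$.

Let $\Psi_d$ be the maximum of $\E[\Phi(\Delta_{S,A});\Omega_S]$ over both sides and all $S$ of depth $d$. We will show that
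\begin{equation}\label{recursion}
\Psi_d\le\tfrac23\Psi_{d+1}+\varepsilon_N\qquad(0\le d<d_0),
\end{equation}
where $\varepsilon_N\le N^{-1+o(1)}$ in general, and $\varepsilon_N$ is negligible if $U=I$. This suffices: for $d\le2$ it gives $\Psi_d\le3\varepsilon_N+(2/3)^{d_0-2}\ell^2$, and we conclude by Markov's inequality, since $\Phi(2\delta)\ge\delta$.

\smallskip
\emph{Step 1: a deterministic bound.} We work on $\Omega_S\cap\T_S$, use \eqref{stability}, and sort the vertices $j\in S\cap A$ into four classes.
\begin{enumerate}[label=(\roman*)]
\item $|R_j|>\ell$. Then $j\in S^\circ$, $|\W_j|<1/\ell$, and $|\xi_j|\le|R_j|+1+2w$. Hence $|\xi_j|^2\le1.01|\W_j|^{-2}$.
\item $|R_j|\le\ell$ and $|\om_j|>\ell/8$. These vertices contribute at most $C\ell^2N^{-1/100}\le\ell^{-4}$ to $\Delta_{S,A}$. They include all the removed vertices.
\item $|R_j|\le\ell$, $|\om_j|\le\ell/8$ and $|\Rem_j|>1/8$. Then $|\W_j|\ge1/\ell$ and $|\xi_j|^2\le8(1+|\W_j|^{-2})$.
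\item $|\om_j|\le\ell/8$ and $|\Rem_j|\le1/8$. Put $\alpha=z\om_j$ and $\beta=\Rem_j-z^2\chi_j$. Both have modulus at most $\frac14$, and $\W_j=1+\alpha+\beta$. Hence
\begin{equation}\label{xi_expansion}
\xi_j=\frac{(\alpha+\beta)^2}{1+\alpha+\beta}-\beta .
\end{equation}
So $|\xi_j|\le4|\alpha|^2+2|\beta|$, and $|\xi_j|^2\le C\ell^{-4}(|\om_j|^4+|\chi_j|^2)+8|\Rem_j|^2$.
\end{enumerate}
Altogether, $\Delta_{S,A}\le C_0\ell^{-4}+\Av(a_j+b_j+c_j)$ for an absolute constant $C_0$, where
\begin{align*}
a_j&:=8|\Rem_j|^2\,\one_{\{|\Rem_j|\le1/8\}},\\
b_j&:=8(1+|\W_j|^{-2})\,\one_{\{|\W_j|\ge1/\ell,\ |\Rem_j|>1/8\}},\\
c_j&:=1.01|\W_j|^{-2}\,\one_{\{|\W_j|<1/\ell,\ j\in S^\circ\}}.
\end{align*}
The Lipschitz property and the convexity of $\varphi$, together with the subadditivity of $\min(\cdot,\ell^2)$, give
\begin{equation}\label{Phi_bound}
\Phi(\Delta_{S,A})\le\varphi(2C_0\ell^{-4})+\Av\Big(\varphi(2a_j)+b_j+\min(c_j,N\ell^2)\Big).
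\end{equation}
The first term is at most $(2C_0/w)^p$, which is negligible.

\smallskip
\emph{Step 2: conditional expectations.} Fix $j$, let $A'$ be the opposite side, and write $\Delta=\Delta_{S-j,A'}$. Let $\E_j$ denote expectation given $\F_{S-j}$, and assume that $\T_{S-j}$ holds. Under $\E_j$, the variables $\Rem_j$ and $\W_j-1$ are centered complex Gaussians. Their variances are $|z|^2\Delta$ and $\sigma^2$, where, by the triangle inequality,
\begin{equation}\label{sigma}
\sigma=|z|\Big(\frac1N\sum_{k\in S\cap A'}|R_{k,S-j}|^2\Big)^{1/2}\le(1+o(1))\frac{1+\sqrt\Delta}{\ell}.
\end{equation}

For the first term, $2a_j\le\min(\lambda\Delta,1)$, with $\lambda$ distributed as $64\ell^{-2}|g|^2$. We have $\E(\lambda+\lambda^p)\le64\ell^{-2}+(64p\ell^{-2})^p=o(1)$. So \eqref{phi} gives
\begin{equation}\label{term_a}
\E_j\varphi(2a_j)\le\min\big(o(1)\varphi(\Delta),1\big)=o(1)\Phi(\Delta).
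\end{equation}
For the second term, the Gaussian tail of $\Rem_j$ and Lemma \ref{lem_weak} give
\begin{equation}\label{term_b}
\E_jb_j\le C\min\big(\ell^2\re^{-\ell^2/(256\Delta)},\ \log\ell\big).
\end{equation}
For the third term, the density of $\W_j$ on the disk of radius $1/\ell$ around $0$ is at most $h/\pi$, where $h:=\sigma^{-2}\exp(-(1-1/\ell)^2\sigma^{-2})$, with $h=0$ if $\sigma=0$. Hence
\begin{equation}\label{term_c}
\E_j\min(c_j,N\ell^2)\le1.01\,h\int_0^{\ell^{-2}}\min(y^{-1},N\ell^2)\,\dd y=1.01\,h\,(1+\ell^2).
\end{equation}
We bound the sum $\Sigma$ of the left sides of \eqref{term_b} and \eqref{term_c} in three regimes.

\emph{If $\Delta>\ell$}, then $\Phi(\Delta)=(1+o(1))\min(\Delta,\ell^2)$, and $\sigma^2\le(1+o(1))\Delta/\ell^2$ by \eqref{sigma}. Both $y^2\re^{-y}$ and $y\re^{-y}$ are at most $4\re^{-2}$ for $y\ge0$, so $h\le(4\re^{-2}+o(1))\min(\sigma^2,1)$. Therefore
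\[
\Sigma\le C\log\ell+(4.04\,\re^{-2}+o(1))\Phi(\Delta)\le0.6\,\Phi(\Delta).
\]

\emph{If $2\delta<\Delta\le\ell$}, then $\Phi(\Delta)\ge\delta$ and $\sigma^{-2}\ge\ell/2$. So $\Sigma\le\re^{-c\ell}=o(1)\Phi(\Delta)$.

\emph{If $\Delta\le2\delta$}, then \eqref{term_b} is negligible, and $\sigma^{-2}\ge(1-o(1))\log N$. So $\Sigma\le N^{-1+o(1)}$. Suppose in addition that $U=I$. Then $j\in S^\circ$ implies $|1+z\om_j|\ge1-r_5/r_4\ge w/\ell$, so $c_j\ne0$ forces
\[
|z^2\chi_j|+|\Rem_j|\ge(w-1)/\ell .
\]
Both $z^2\chi_j$ and $\Rem_j$ are centered Gaussians of variance $O(\ell^{-4})$. This event thus has conditional probability at most $2\re^{-cw^2\ell^2}$, and $\Sigma$ is negligible.

\smallskip
\emph{Step 3: conclusion.} Integrate \eqref{Phi_bound} over $\Omega_S\cap\T_S$. In the term with index $j$, enlarge this event to $\Omega_{S-j}$, which is $\F_{S-j}$-measurable. All the integrands are at most $CN\ell^2$, so $\T_S^c$ and $\T_{S-j}^c$ contribute negligibly. The bound \eqref{term_a} and the three bounds on $\Sigma$ now give \eqref{recursion}.
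\end{proof}

We next turn to the remainders at the heavy vertices. We call a quantity \emph{$Q$-small} if it is $O(Q^{-K})$ for every $K$. Every negative power of $N$ is $Q$-small.

\begin{proposition}\label{prop_F}
Let $\Omega:=\Omega_I\cap\{\max_i|\om_i|\le2\ell\}$. Then $\E[F(t);\Omega]$ is $Q$-small, uniformly in $|t|\ge r_4$.
\end{proposition}
\begin{proof}
Fix $i\in I$. Take $U=\{k:k>i\}$ and $S=I-i$, and let $A$ be the side opposite to $i$. On $\Omega\cap\{i\in J\}$, \eqref{stability} gives $S^\circ=I_i$, so that $\Rem_i=\Rem_{i,I}$. Write $X_{ij}=\om_i/N+X'_{ij}$. The variable $\om_i$, the vector $(X'_{ij})_j$ and the $\sigma$-field $\F_S$ are independent. By \eqref{def_rem}, on the same event,
\[
|\Rem_i|\le Y:=3\,|\Av\xi_{j,S}|+\Big|z\sum_{j\in A}X'_{ij}\xi_{j,S}\Big|.
\]
The pair $(Y,\Omega_S)$ is independent of $\om_i$, and $\sum_i\PP(i\in J)=2N\re^{-r_5^2}\le Q$. So it is enough to show that $\E[\log^+(\ell^{12/5}Y);\Omega_S]$ is $Q$-small, uniformly in $i$.

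By \eqref{stability} and Lemma \ref{lem_weak}, the variables $\xi_{j,S}\one_{\Omega_S}$ are bounded in $L^{3/2}$. Hence $\E[Y;\Omega_S]\le CN$. Since $\log^+(\ell^{12/5}Y)\le2\log N+\sqrt{Y/N}$, this variable has second moment $O(\ell^4)$ on $\Omega_S$. By the Cauchy--Schwarz inequality, it remains to prove that
\begin{equation}\label{goal_Y}
\PP\big(\{Y>\ell^{-12/5}\}\cap\Omega_S\big)\quad\text{is $Q$-small.}
\end{equation}

Let $a=\ell^{-5/2}w^2$, so that $a=o(\ell^{-12/5})$. A centered complex Gaussian of variance at most $2\delta|z|^2$ exceeds $a$ in modulus with probability at most $\re^{-\ell w^3/8}$, which is $Q$-small. Given $\F_S$, the sum in the second term of $Y$ is Gaussian with variance at most $|z|^2\Delta_{S,A}$. By Proposition \ref{prop_contraction} at depth $1$, this term is at most $a$ on $\Omega_S$, outside an event of $Q$-small probability.

For the first term, put $f_j:=\xi_j-z^2(\om_j^2+\chi_j)$, all quantities being taken in $S$. Call $j\in A$ \emph{tame} if $|\om_j|\le\ell/8$ and $|\Rem_{j,S}|\le a$. By Proposition \ref{prop_contraction} at depth $2$ and the same Gaussian bound, the event that $\Omega_S$ holds and $j$ is not tame has $Q$-small probability. As $f_j\one_{\Omega_S}$ is bounded in $L^{3/2}$, the inequalities of H\"older and Markov show that the vertices that are not tame contribute at most $a$ to $\Av|f_j|$ on $\Omega_S$, outside an event of $Q$-small probability.

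For tame $j$, on $\Omega_S\cap\T_S$, formula \eqref{xi_expansion} gives
\[
f_j=\frac{2\alpha\beta+\beta^2-\alpha^2(\alpha+\beta)}{1+\alpha+\beta}-\Rem_{j,S},
\qquad\text{so}\qquad
|f_j|\le Ca+C\ell^{-3}\big(|\om_j|^3+|\om_j\chi_j|+|\chi_j|^2\big).
\]
By \eqref{typical}, the tame vertices contribute at most $Ca$ to $\Av|f_j|$, and $|\Av\xi_j|\le\Av|f_j|+N^{-1/4}$. Thus $Y\le Ca$ on $\Omega_S$, outside an event of $Q$-small probability. This proves \eqref{goal_Y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_assumptions}]
\emph{Assumption \ref{ass_rem}.} The event $\Omega$ holds w.h.p., by Lemma \ref{lem_typical} and a union bound. The claim follows from Proposition \ref{prop_F}, Fubini's theorem and Markov's inequality.

\smallskip
\emph{Assumption \ref{ass_core}.} Take $U=S=I$, so that $I^\circ=I\setminus J$, and let $A$ be the side of the rows. By \eqref{Euler}, the logarithmic derivative $L:=Z_{I^\circ}'/Z_{I^\circ}$ satisfies $|L(t)|\le\sum_{j\in A}|1-R_{j,I}|$ for $|t|\geq r_4$. This is at most $N$ on $\T_I\cap\{\Delta_{I,A}\le2\delta\}$, and $L(t)\one_{\Omega_I}$ has $L^{3/2}$ norm $O(N)$. By H\"older's inequality and Proposition \ref{prop_contraction}, $\E[(|L(t)|-N)_+;\Omega_I]$ is negligible, uniformly in $|t|\ge r_4$. Hence, w.h.p.,
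\begin{equation}\label{no_zero}
\int_{r_4\le|t|\le2N^2}(|L(t)|-N)_+\,\dd^2t<\frac1N .
\end{equation}
Suppose that $\zeta$ is a zero of $Z_{I^\circ}$ with $r_3\le|\zeta|\le N^2$. By the argument principle, $\oint|L|\,|\dd t|\ge2\pi$ on almost every circle of radius at most $1/N$ around $\zeta$. The disk of radius $1/N$ then contributes at least $2\pi/N-\pi/N$ to \eqref{no_zero}, a contradiction. Finally, on $\Omega_I$ there is no zero with $|t|\ge N^2$, because there $|Z_{I^\circ}-1|\le(1+\gamma/N^2)^{N^2}-1<1$.

\smallskip
\emph{Assumption \ref{ass_size}.} We have $\E|J|\le2\re^{10\ell w}=o(Q/\ell^2)$, and $\max_i|\om_i|\le2\ell$ on $\Omega$. With $X'$ as in the proof of Proposition \ref{prop_F},
\[
\chi_i=\om_i\Av\om_{j,I-i}+\sum_{j\sim i}X'_{ij}\om_{j,I-i}.
\]
On $\Omega\cap\T_{I-i}$ the first term is $o(1)$. The second term is independent of $\om_i$, and on $\T_{I-i}$ it is conditionally Gaussian with variance at most $2$. So the probability that some $i\in J$ has $|\chi_i|>\ell^{3/5}$ is at most $Q\re^{-c\ell^{6/5}}+o(1)=o(1)$.

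For the first bound in \eqref{size_Z}, start from the set of all columns and add the rows one at a time. By \eqref{HL}, each step multiplies the matching polynomial by a factor whose conditional law is that of some $1+\sigma g$. By Lemma \ref{lem_weak}, $\log|Z(t)|$ is bounded below by a sum of $N$ martingale increments of bounded variance. Thus $\E\log^-|Z(t)|\le C\sqrt N$, and Markov's inequality applies.

For the second bound, distinct matchings give orthogonal monomials, so that
\[
\E|m_k|^2=\binom Nk^2k!\,N^{-k}\le\binom Nk .
\]
W.h.p., $|m_k|^2\le N^2\binom Nk$ for all $k$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Statistics of the outliers and sharpness of the threshold}
It remains to find the law of the points $\tau_i$.

\begin{proposition}\label{prop_Poisson}
For every $x\in\R$, the points $\big(|\tau_i|^2-\log(2N)-1,\ \arg\tau_i\big)$, $i\in J$, that lie in $(x,\infty)\times\R/2\pi\mathbb Z$ converge in law to a Poisson process with intensity $\nu$.
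\end{proposition}
\begin{proof}
Let $\mathcal B$ be a finite union of rectangles in this set, possibly unbounded. Let $E_i$ be the event that $i\in J$ and that its point lies in $\mathcal B$. We show that for fixed $k$, uniformly over distinct $i_1,\dots,i_k$,
\begin{equation}\label{factorial}
(2N)^k\,\PP(E_{i_1}\cap\dots\cap E_{i_k})\longrightarrow\nu(\mathcal B)^k .
\end{equation}
The number of points in $\mathcal B$ then has Poisson factorial moments in the limit. The resulting convergence of means and void probabilities implies the claim.

Let $S=I\setminus\{i_1,\dots,i_k\}$. For $i\in\{i_1,\dots,i_k\}$, set
\[
\tilde\om_i=\sum_{j\in S,\,j\sim i}X_{ij},\qquad\tilde\chi_i=\sum_{j\in S,\,j\sim i}X_{ij}\om_{j,S}.
\]
These differ from $\om_i$ and $\chi_i$ by boundedly many terms of the form $X_{ii'}$, $X_{ii'}\om_{i',I-i}$ or $\sum_{j\in S}X_{ij}X_{ji'}$, with $i'\in\{i_1,\dots,i_k\}\setminus\{i\}$. Each such term is $O(N^{-1/4})$ w.o.p. Given $\F_S$, the $k$ pairs $(\tilde\om_i,\tilde\chi_i)$ are independent complex Gaussian vectors. On $\T_S$, their covariance matrices are within $O(N^{-1/4})$ of the identity. We can therefore couple the pairs $(\om_i,\chi_i)$, within $N^{-1/5}$ w.o.p., to $k$ independent pairs $(g,g')$ of independent standard complex Gaussians. On $E_i$, an error of this size changes $|\tau_i|^2$ and $\arg\tau_i$ by $o(1)$.

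For one such pair, $g''=g'\bar g/g$ is standard and independent of $g$, and $g+g'/g=g(1+g''/|g|^2)$. The argument of this number is uniform and independent of $(|g|,g'')$. Its squared modulus is
\[
|g|^2+2\Re g''+|g''|^2/|g|^2 .
\]
Condition on $g''$, and use that $|g|^2$ is exponential. For every $y\in\R$ we obtain
\[
2N\,\PP\Big(|g|>r_5+o(1),\ |g+g'/g|^2>\log(2N)+1+y+o(1)\Big)\longrightarrow\re^{-1-y}\,\E\,\re^{2\Re g''}=\re^{-y}.
\]
Here dominated convergence applies, with the bound $\exp(-y+2|g''|+|g''|^2/2)$. The limit does not depend on the $o(1)$ terms, so \eqref{factorial} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $\ell\rho\to0$, Proposition \ref{prop_Poisson} shows that w.h.p.\ no $\tau_i$ lies within $2\rho$ of the circle $|t|=r(x)$. It also shows that w.h.p.\ the $\tau_i$ outside this circle have modulus at most $\ell+1$ and are more than $2\rho$ apart.

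By Theorem \ref{thm_assumptions}, we may apply Theorem \ref{thm_count}. Applied to the circle of radius $\rho$ around one of these points, it gives exactly one zero of $\Pi$ inside. Applied to the circle $|t|=r(x)$, it shows that there are no other zeros with $|t|>r(x)$. This is the first statement, as $\rho=(\log N)^{-2/3}$. Moving such a point by at most $\rho$ changes its squared modulus and its argument by $o(1)$, so the second statement follows from Proposition \ref{prop_Poisson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_algo}]
We follow \cite{Barvinok}. By Theorem \ref{thm_main}, w.h.p.\ $\ell-1\le\max_k|t_k|\le\ell+1$. With $t=\mu\sqrt N$, the series in question is
\[
\log\Pi(t)=-\sum_{n\ge1}\frac1{n\,t^n}\sum_{k=1}^Nt_k^n .
\]
Its radius of convergence in $1/t$ is $1/\max_k|t_k|$, which proves (ii).

For (i), let $q=(\ell+1)/|t|$, which is bounded away from $1$. Keeping the first $n_0$ terms leaves an error of at most $Nq^{n_0}/(1-q)$. This is at most $\varepsilon$ for some $n_0=O_\eta(\log(N/\varepsilon))$. When $|t|\ge N^\eta$ and $\varepsilon\ge N^{-K}$, one can take $n_0=O(K/\eta)$. By \eqref{expansion} and Newton's identities, the terms kept are determined by the $m_k$ with $k\le n_0$. Each $m_k$ is a sum of at most $N^{2k}$ products of $k$ entries, so $N^{O(n_0)}$ operations suffice.
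\end{proof}

\section*{Appendix: on the scope of the regularity assumptions}

The proof of Theorem \ref{thm_count} counts the zeros of $Z$ along with those of $\Pi$. Theorem \ref{thm_main} therefore also holds for the matching polynomial of the complete bipartite graph with complex Gaussian weights.

In contrast with \cite{DR}, the first-order part $1+\om_i/t$ is not precise enough here. The term $\chi_i/\om_i$ moves an outlier by a distance of order $1/\ell$, which is also the scale of the radial fluctuations. It produces the factor $\E\,\re^{2\Re g''}=\re$ in Proposition \ref{prop_Poisson}, and hence the constant $1$ in the centering $\log(2N)+1$.

Finally, Section \ref{sec_zeros} does not use the law of the entries, but Proposition \ref{prop_contraction} does. Because $\W_j$ has a bounded planar density near the origin, the second moment of $1/\W_j$ diverges only logarithmically. In \eqref{term_c}, the resulting factor $\log N$ is then compensated by $|t|^{-2}$. For real entries and real $t$ the divergence is polynomial, and for discrete entries Lemma \ref{lem_weak} is not available. We make no claim about these cases.

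\end{document}
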